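\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KN}{[k]^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\esc}{esc}

\title{On the largest symmetric intersecting families of vectors}
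\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subfamily of $\KN$ is \emph{intersecting} if no two of its members differ in every coordinate. Eberhard, Kahn, Narayanan and Spirkl showed, for fixed $k\ge3$, that a symmetric intersecting family has density $O(n^{-c/k})$. We prove that its density is $O((\log n/n)^{\gamma})$, where $\gamma=\log(k-1)/\log(k/(k-1))$, that this is best possible, and we find the optimal leading constant. We also determine the order of magnitude of the largest density for almost every $n$; it depends on the divisors of $n$, and is $n^{-\gamma}$ when $n$ is prime. The proof uses entropy to approximate a large family by `tribes', and then shows that the intersection condition forces a fractional tournament on these tribes.
\end{abstract}

\maketitle

\section{Introduction}

The extremal examples in intersection theorems usually depend on very few coordinates, and an old programme of Babai and Frankl (see~\cite{frankl,EN,EKN}) asks how much is lost when all coordinates must play the same role. We consider this question for vectors. A family $\A\subset\KN$ is \emph{intersecting} if for all $x,y\in\A$ there is an $i$ with $x_i=y_i$, and \emph{symmetric} if it is invariant under a transitive group of permutations of the coordinates. Write $f_k(n)$ for the largest value of $|\A|/k^n$ over all symmetric intersecting families.

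For fixed $k\ge3$, the junta theorem of Dinur, Friedgut and Regev~\cite{DFR} implies that $f_k(n)=o(1)$, and Eberhard, Kahn, Narayanan and Spirkl~\cite{EKNS} proved that $f_k(n)=O(n^{-c/k})$ for a universal $c>0$. Keller, Lifshitz and Marcus~\cite{KLM} later obtained $f_k(n)=O(\exp(-ck/\log n))$ for $2\log n\le k\le\sqrt n\log n$, but for fixed $k$ the estimate of~\cite{EKNS} is the best published one that we know of. Our main result is the optimal bound. Fix $k\ge 3$, and put
\[
q=1-\frac1k,\qquad \alpha=\frac{\log k}{\log(1/q)},\qquad \gamma=\alpha-1=\frac{\log(k-1)}{\log(1/q)},\qquad c_k=\max_{\lambda>0}\frac{\lambda^{\alpha}}{2\sinh(\lambda/2)}.
\]
Thus $\gamma=1.709\ldots$ for $k=3$, and $\gamma\sim k\log k$ for large $k$.

\begin{theorem}\label{main}
For each fixed $k\ge3$, we have
\[
f_k(n)\le(c_k+o(1))\left(\frac{\log_{1/q}n}{n}\right)^{\gamma},
\]
and equality holds along an infinite sequence of $n$.
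\end{theorem}

For most $n$ the truth is smaller, for an arithmetic reason. Let $\psi(\lambda)=\lambda/(2\sinh(\lambda/2))$, and define
\[
\lambda_\ell=\frac{nq^\ell}{\gcd(n,\ell)},\qquad V_\ell=(k-1)^{-\ell}\psi(\lambda_\ell),\qquad V=V(n)=\max_{\ell\ge1}V_\ell .
\]

\begin{theorem}\label{order}
For each fixed $k\ge3$, we have $f_k(n)=O(V(n))$ and $f_k(n)=\Omega(n^{-\gamma})$. Moreover, $f_k(n)=\Theta(V(n))$ whenever the maximum defining $V(n)$ is attained at an $\ell$ not dividing $n$. This condition holds on a set of integers of density one, and for all large primes $n$, for which $f_k(n)=\Theta(n^{-\gamma})$.
\end{theorem}

It was suggested in~\cite{EKNS} that the largest families might be \emph{set-intersecting}, i.e., consist of the vectors whose set of $1$'s contains a member of a symmetric intersecting family of sets. All our examples are of this kind, so the suggestion is correct up to a constant factor for almost all $n$, and asymptotically along the sequence in Theorem~\ref{main}.

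Here is where $c_k$ comes from. Split $[n]$ into $m$ blocks of size $\ell$, as in the tribes function~\cite{BL}, and let $\lambda=mq^\ell$. The vectors that are identically $1$ on some block and have a $1$ in every block form an intersecting family of density about $mk^{-\ell}e^{-\lambda}$. (Constructions in this spirit appear in~\cite{EKN,KLM}; this one already excludes the bound $\log_k|\A|\le n-cn^\delta$ asked for in~\cite{EKNS}.) If we place a cyclic tournament on the blocks, then only the out-neighbours of the full block need contain a $1$, and $e^{-\lambda}$ improves to $e^{-\lambda/2}$. We may then add further partitions, each deferring to the earlier ones, which gives $e^{-\lambda/2}+e^{-3\lambda/2}+\dots=1/(2\sinh(\lambda/2))$.

The upper bounds come from showing that every large family has roughly this form. A sharp threshold theorem does not suffice for this. We keep the covering poset of~\cite{EKNS}, but use entropy on it to find subcubes in which $\A$ has density $n^{-o(1)}$. We then improve this approximation repeatedly, replacing a loss of $R^2$ by a loss of $R$, until the loss is bounded.

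The paper is arranged as follows. Section~\ref{sec:entropy} contains the entropy estimates, and Section~\ref{sec:first} the first approximation. Section~\ref{sec:patterns} studies translates of subcubes, and Section~\ref{sec:tournament} extracts the tournament. The iteration is in Section~\ref{sec:tribes}, both theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conc} lists what remains open.

\begin{remark}
The number $\alpha$ is the vertex-isoperimetric exponent of powers of $K_k$, found by Brakensiek~\cite{Bra}; the entropy version is due to Gu and Polyanskiy~\cite{GP}. Our stability version, Lemma~\ref{stability}, is in the spirit of Austin's work~\cite{Austin} on mixtures of product measures. The only deep result that we quote is the theorem of~\cite{DFR}, in the form given by Friedgut and Regev~\cite{FR}.
\end{remark}

\section{Entropy on the covering poset}\label{sec:entropy}

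From now on $n$ is large, all constants may depend on $k$, and $\mu$ is the uniform measure. Put $L=\lceil\log_{1/q}n\rceil$, so that $q^L$, $k^{-L}$ and $(k-1)^{-L}$ have orders $n^{-1}$, $n^{-\alpha}$ and $n^{-\gamma}$. A \emph{pattern} is a partial function $\rho$ from $[n]$ to $[k]$, viewed as a subset of $[n]\times[k]$; the \emph{support} of a subset of $[n]\times[k]$ is its projection to $[n]$. Let $C_\rho$ be the set of vectors extending $\rho$, and $E_\rho$ the set of vectors agreeing with $\rho$ nowhere. Then $\mu(C_\rho)=k^{-|\rho|}$, $\mu(E_\rho)=q^{|\rho|}$ and $\mu(E_\rho\cap E_\sigma)\le q^{|\rho\cup\sigma|}$.

Given a random vector $X$ over $[k]$, let $Y$ be obtained by choosing each $Y_i$ independently and uniformly from $[k]\setminus\{X_i\}$, and let $T$ be the corresponding Markov operator. As in~\cite{EKNS}, consider the poset of subsets of $[k]$ of size $1$ or $k-1$, with the measure $\mu_t$ that spreads mass $1-t$ uniformly on the lower level and $t$ on the upper one; we also write $\mu_t$ for its powers. Take independent uniform $U_i\in[0,1]$, and let $Z_i^t$ be $[k]\setminus\{Y_i\}$ if $U_i\le t$ and $\{X_i\}$ otherwise. For $t\le t'$ we have $X_i\in Z_i^t\subset Z_i^{t'}$, and $X\to Z^t\to Z^{t'}\to Y$ is a Markov chain.

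We write $\HH$ for entropy, $\I$ for mutual information, and $\D$ for relative entropy with respect to $\mu$ (or $\mu_t$, for $Z^t$). Conditional quantities are averaged as usual. If $X$ is uniform on a set $F$, we put
\[
\beta(F)=e^{-\D(Y)}\qquad\text{and}\qquad \esc(F,W)=\PP(Y\notin W);
\]
one should think of $\beta(F)$ as the effective measure of the neighbourhood of $F$.

\begin{lemma}\label{letter}
There is $c>0$ such that $\D(T\pi)\le \D(\pi)/\alpha-c\min\{\D(\pi),\HH(\pi)\}$ for every distribution $\pi$ on $[k]$.
\end{lemma}

\begin{proof}
Since $1/k<\log(1/q)<1/(k-1)$, we have $k-1<\alpha<(k-1)^2$. We may write $\D(\pi)-\alpha\D(T\pi)=\sum_j g(\pi_j)$, where $g''(a)=1/a-\alpha/((k-1)(1-a))$. As $g$ is strictly convex and then strictly concave, any minimiser has one entry $a\ge1/k$ and all its other entries equal. On such distributions, the second derivative of the sum in $a$ has the sign of $k-2-\gamma a$, which is first positive and then negative. The sum has a double zero at $a=1/k$ and a zero at $a=1$, so it is positive in between. Hence $\D(\pi)/\alpha-\D(T\pi)$ is positive except at the uniform distribution and the point masses. Near the former it is $(\alpha^{-1}-(k-1)^{-2}+o(1))\D(\pi)$, and near the latter it is $((k-1)^{-1}-\alpha^{-1}+o(1))\HH(\pi)$. The lemma follows by compactness.
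\end{proof}

By the chain rule, it follows that
\begin{equation}\label{sdpi}
\D(Y)\le\D(X)/\alpha,\qquad \D(Z^t)\le(1-t/2)\D(X),\qquad \mu(F)\le\beta(F)^\alpha .
\end{equation}

We also need a comparison with erasures~\cite{Sam,PW}. Let $P$ contain each coordinate independently with probability $u$, and let $h(u)=\E\,\D(X_P)$. Then $h'(u)=\sum_i\E\,\D(X_i\mid X_{P\setminus i})$, so $h$ is convex. A channel whose rows are at total variation distance at most $u$ from each other multiplies mutual information by at most $u$ (see~\cite{PW}). This applies to $X_i\mapsto Z^t_i$ with $u=1-t/2$. Using it in one coordinate at a time, we get
\begin{equation}\label{erasure}
\D(X_i\mid Z_S^t)\le\E\,\D(X_i\mid X_{P\cap S})\qquad(i\notin S,\ u=1-t/2),
\end{equation}
and the same holds with $Y_i$ in place of $X_i$. Writing $-i$ for the set of all coordinates but $i$, we deduce that
\begin{equation}\label{total}
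\sum_i\D(X_i\mid Z^t_{-i})\le h'(1-t/2)\le 2\D(X)/t.
\end{equation}
Since $\frac{d}{dt}\D(Z^t)=\sum_i(\D(Y_i\mid Z_{-i}^t)-\D(X_i\mid Z_{-i}^t))$, this in turn gives
\begin{equation}\label{level}
\D(Z^t)\le\D(Y)+4(1-t)\D(X)\qquad(t\ge1/2).
\end{equation}

Our first lemma says that near equality in~\eqref{sdpi} is caused by a subcube.

\begin{lemma}\label{stability}
Let $K\ge1$ and $F\subset\KN$. If $\beta(F)\le e^K/n$ and $\mu(F)\ge e^{-K}n^{-\gamma}\beta(F)$, then $\mu(F\mid C_\rho)\ge e^{-O(K)}$ for some pattern $\rho$ of size $L$.
\end{lemma}

\begin{proof}
Let $X$ be uniform on $F$. The hypotheses and~\eqref{sdpi} give $\D(X)=\alpha\log n+O(K)$ and $\alpha\D(Y)\ge\D(X)-O(K)$. Take $u=1/2$. By Lemma~\ref{letter} and~\eqref{erasure},
\[
\alpha\D(Y)\le\sum_i\D(X_i\mid Y_{<i})\le\sum_i\E\,\D(X_i\mid X_{P\cap[i-1]})=2h(1/2).
\]
Hence $\I(X_P;X_{P^c}\mid P)=\D(X)-2h(1/2)=O(K)$, and $h'(1/2)=\D(X)+O(K)$ by convexity. Let $\pi_i$ be the law of $X_i$ given $X_{P\setminus i}$. By~\eqref{erasure} we have $\D(Y)\le\sum_i\D(Y_i\mid Y_{-i})\le\sum_i\E\,\D(T\pi_i)$, so Lemma~\ref{letter} gives
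\[
\sum_i\E\min\{\D(\pi_i),\HH(\pi_i)\}=O(K).
\]

Let $\rho_1$ be the restriction of $X$ to $\{i\notin P:\HH(\pi_i)\le\D(\pi_i)\}$. The last display gives $\HH(\rho_1\mid P,X_P)=O(K)$, whence $\I(\rho_1;X_{P^c}\mid P)=O(K)$. It also gives $\E|\rho_1|\log k\ge h'(1/2)/2-O(K)$. Define $\rho_2$ in the same way with $P$ and $P^c$ exchanged. Now resample $\rho_1$ given $(P,X_{P^c})$ and, independently, $\rho_2$ given $(P,X_P)$. The pattern $\rho=\rho_1\cup\rho_2$ satisfies $X\in C_\rho$, $\E|\rho|\log k\ge\D(X)-O(K)$ and
\[
\E\log\frac{\mu(F)}{\mu(F\cap C_\rho)}\le\I(X;\rho)\le\I(\rho_1;X_{P^c}\mid P)+\I(\rho_2;X_P\mid P)=O(K).
\]
So some $\rho$ has $\mu(F\cap C_\rho)^2\ge e^{-O(K)}\mu(F)\mu(C_\rho)$. This forces $\mu(F\mid C_\rho)\ge e^{-O(K)}$ and $|\rho|=L+O(K)$, and we may shorten or extend $\rho$ to have size $L$.
\end{proof}

Next, we show that tilting the noise slightly has little effect.

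\begin{lemma}\label{tilt}
Let $0<t<1$ and $\eta>0$. Suppose that the law of $\tilde Z$ given $X$ has average relative entropy $\Delta$ with respect to the law of $Z^t$ given $X$. Then $\D(\tilde Z)\le\D(Z^t)+\eta\D(X)+O_{t,\eta}(\Delta)$.
\end{lemma}

\begin{proof}
For distributions on a single coordinate, $\sqrt{\D}$ is continuous, and is Lipschitz near its only zero $\mu_t$. So $\D(\tilde\pi)\le(1+\eta)\D(\pi)+O_{t,\eta}(\|\tilde\pi-\pi\|^2)$. Take $Z=Z^t$ independent of $\tilde Z$ given $X$, and put $S_i=(\tilde Z_{<i},Z_{>i})$ and $S_i'=(X_{<i},S_i)$. By Pinsker's inequality, convexity and the chain rule,
\[
\D(\tilde Z)-\D(Z)=\sum_i\bigl(\D(\tilde Z_i\mid S_i)-\D(Z_i\mid S_i)\bigr)\le\eta\sum_i\D(X_i\mid S_i')+O_{t,\eta}(\Delta).
\]
Now measure $(X_i,\tilde Z_i)$ against the law that $(X_i,Z_i)$ has for uniform $X_i$. The same telescoping and~\eqref{sdpi} give
\[
\D(X)+\Delta-\D(Z)=\sum_i\bigl(\D(X_i,\tilde Z_i\mid S_i')-\D(Z_i\mid S_i')\bigr)\ge\frac t2\sum_i\D(X_i\mid S'_i).
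\]
It remains to combine the two displays and rescale $\eta$.
\end{proof}

Fix $0<\delta\le1/100$, let $\eps=\eps(\delta)>0$ be small, and let $Z=Z^t$ with $t\in\{\delta,1-3\delta,1-\delta\}$. Order the coordinates so that a given set $J$ comes first; $J$ is empty unless we say otherwise. Call $i$ \emph{biased} if $\PP(X_i=j\mid Z_{<i})>1/k+2\eps$ for some $j$. Let $\iota$ be the first biased coordinate outside $J$, with $\iota=\infty$ if there is none.

\begin{lemma}\label{bias}
The following hold, with constants depending on $\delta$.
\begin{enumerate}
\item[(a)] $\PP(\iota=i)=O(\D(X_i\mid Z_{-i}))$ for each $i$.
\item[(b)] There is a set $S(X)$ of coordinates with $\E|S(X)|=O(\D(X))$ and $\PP(\iota\in S(X))\ge\eps\PP(\iota<\infty)$.
\item[(c)] There are $Z^{\pm}\sim\mu_{t\pm\delta}$, each independent of $Z_J$, such that $Z_i^-\subset Z_i\subset Z_i^+$ for all $i\notin J$ whenever $\iota=\infty$.
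\item[(d)] If $t=1-\delta$ and $J=\emptyset$, then some law within total variation distance $\PP(\iota<\infty)$ of $\mu$ has relative entropy $O(\D(X))$ with respect to the law of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Pinsker's inequality. For (b), let $S(X)$ consist of those $i$ with $\PP(X_i=j\mid X_{<i})>1/k+\eps$ for some $j$. Its expected size is bounded by Pinsker's inequality and the chain rule. The law $\pi_i$ of $X_i$ given $Z_{<i}$ is an average of its laws given $X_{<i}$, so $\PP(i\in S(X)\mid\iota=i)\ge\eps$.

The standard couplings of $\mu_t$ with $\mu_{t\pm\delta}$ described above are supported on comparable pairs, and these supports are connected bipartite graphs because $k\ge3$. So a small change in the marginal $\mu_t$ can be absorbed by a proportionally small change in the coupling, keeping its support and its other marginal. For $i<\iota$ outside $J$, generate $Z_i^\pm$ from $Z_i$ using the coupling adapted to the law of $Z_i$ given $Z_{<i}$; for all other $i$, generate $Z_i^\pm$ independently. This proves (c). For (d), use the standard transition from $\iota$ onwards instead, and complement the resulting vector. By the chain rule, its relative entropy with respect to $Y$ is $O(\sum_i\E\|\pi_i-\mu\|^2)=O(\D(X))$.
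\end{proof}

In the presence of symmetry, the first biased coordinate cuts a set into many pieces with nearly disjoint neighbourhoods.

\begin{lemma}\label{split}
Let $s$ be large in terms of $\delta$, and let $t\in\{1-3\delta,1-\delta\}$. Let $X$ be uniform on a set $F$ with $\mu(F)\ge e^{-s}$ that is invariant under a group whose orbits on the coordinates all have size at least $d$. If $\PP(\iota<\infty)\ge s^{-4}$ and $\esc(F,W)\le s^{-5}$, then some nonempty $F'\subset F$ satisfies
\[
\beta(F')\le e^{200\delta s}\,\frac{\mu(W)}{d}\qquad\text{and}\qquad\frac{\mu(F')}{\beta(F')}\ge e^{-200\delta s}\,\frac{\mu(F)}{\mu(W)}.
\]
\end{lemma}

\begin{proof}
The set of $z$ with $\PP(Y\in W\mid Z=z)\ge1/2$ has $\mu_t$-measure at most $2\mu(W)$. Let $W^*$ be the part of it on which the density of $Z$ is at least $s^{-5}/\mu(W)$, so that $\PP(Z\notin W^*)\le4s^{-5}$. Let $W_i$ be the part of $W^*$ on which $\iota=i$. By Lemma~\ref{bias}(a), \eqref{total} and symmetry, $\PP(\iota=i)=O_\delta(s/d)$, so $\mu_t(W_i)\le s^7\mu(W)/d$.

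By Lemma~\ref{bias}(b), with probability at least $2s^{-5}$ we have $Z\in W^*$, $\iota\in S(X)$ and $|S(X)|\le s^7$. Hence the sets $F_i=\{x\in F:\PP(Z\in W_i\mid X=x)\ge s^{-12}\}$ satisfy $\sum_i\mu(F_i)\ge s^{-5}\mu(F)$. As the $W_i$ are disjoint, some nonempty $F'=F_i$ has $\mu(F')/\mu_t(W_i)\ge s^{-6}\mu(F)/\mu(W)$.

Let $X'$ be uniform on $F'$, and given $X'$, condition the noise on landing in $W_i$. Lemma~\ref{tilt} and~\eqref{level} show that
\[
\log(1/\mu_t(W_i))\le\D(Y')+13\delta\D(X')+O_\delta(\log s).
\]
The left side is at least $\D(X')-2s$, and $\D(Y')\le\D(X')/2$, so $\D(X')\le10s$. Therefore $\beta(F')\le e^{150\delta s}\mu_t(W_i)$, and both assertions follow.
\end{proof}

\section{A first approximation}\label{sec:first}

For the rest of the paper, $G$ is a transitive subgroup of $S_n$, $g$ denotes a uniformly random element of $G$ when we average, and $\A\subset\KN$ is a $G$-invariant intersecting family.

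\begin{proposition}\label{first}
Let $\eta>0$, let $n$ be large in terms of $\eta$, and suppose that $\mu(\A)\ge n^{-\gamma}/\log^3n$. Then $\mu(\A)\le n^{-\gamma+\eta}$, and $\mu(\A\mid C_\rho)\ge n^{-\eta}$ for some pattern $\rho$ of size $L$.
\end{proposition}

\begin{proof}
Fix $\delta$ small in terms of $\eta$, and let $X$ be uniform on $\A$. A \emph{label} is a finitely valued random variable $\xi$ such that $(X,\xi)$ is independent of the noise. By~\eqref{sdpi},
\[
\Psi(\xi):=\D(Z^\delta\mid\xi)-(1-\delta/4)\D(X\mid\xi)\le-(\delta/4)\D(X\mid\xi).
\]
Choose $\xi$ with $\Psi(\xi)$ within $1$ of the supremum. Comparison with a constant label gives $\D(X\mid\xi)=O_\delta(\log n)$. Replace $(X,\xi)$ by $(gX,(g,\xi))$, which changes neither $\Psi$ nor the law of $X$. For each value of $\xi$, let $J$ be the set of $i$ with $\D(X_i\mid Z^\delta_{-i})\ge n^{-1/4}$ under the conditional law. By~\eqref{total} and symmetry, each coordinate lies in $J$ with probability $O_\delta(n^{-3/4}\log n)$. So two independent copies of $J$ are disjoint with probability $1-o(1)$.

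\begin{claim}\label{local}
Let $t\in\{\delta,1-3\delta\}$, and define $\iota$ using $J$ and the law of $X$ given $\xi$. Then $\PP(\iota<\infty)=o(1)$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{bias} given $\xi$. Let $\iota'=\iota$ if $\iota\in S(X)$, and $\iota'=\infty$ otherwise. Given $\xi$, each finite value of $\iota'$ has probability $O_\delta(n^{-1/4})$, so $H:=\HH(\iota'\mid\xi)=\Omega_\delta(\PP(\iota<\infty)\log n)$. On the other hand, $\HH(\iota'\mid X,\xi)=O(\log\log n)$ and $\HH(\iota'\mid Z^t,\xi)\le\log2$. By the Markov property, $\I(\iota';Z^t\mid Z^\delta,\xi)\le\HH(\iota'\mid X,\xi)$, so also $\HH(\iota'\mid Z^\delta,\xi)=O(\log\log n)$.

Thus conditioning on $\iota'$ raises $\D(Z^\delta\mid\xi)$ by $H-o(\log n)$, raises $\D(X\mid\xi)$ by at most $H\le\log(n+1)$, and tilts the noise by $\I(\iota';Z^\delta\mid X,\xi)=O(\log\log n)$. Regard $(\xi,\iota')$ as a label, with fresh noise. Lemma~\ref{tilt} gives $\Psi(\xi,\iota')\ge\Psi(\xi)+\delta H/4-o(\log n)$. Hence $H=o(\log n)$.
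\end{proof}

\begin{claim}
Let $t=1-3\delta$, and define $\iota$ using the unconditional law of $X$, with no coordinates excluded. Then $\PP(\iota<\infty)\ge1/4$.
\end{claim}

\begin{proof}
Suppose not. Let $\A^\uparrow$ be the up-closure of $\A$ in the product poset. As observed in~\cite{EKNS}, it cannot contain both a point $z$ and its coordinatewise complement $\bar z$. Let $Z=Z^t$, let $(\xi',J',Z')$ be an independent copy of $(\xi,J,Z)$, and let $z$ agree with $Z$ on $J$ and with $\bar Z'$ elsewhere.

By Lemma~\ref{bias}(c) and our supposition, with probability at least $3/4$ the point $\bar Z'$ lies above a point $\omega\sim\mu_{2\delta}$ that is independent of the first copy. By Claim~\ref{local} and Lemma~\ref{bias}(c), we have $(Z^\delta_J,\omega_{J^c})\in\A^\uparrow$ with probability $1-o(1)$. So $\PP(z\in\A^\uparrow)\ge3/4-o(1)$.

The same two results show that, with probability $1-o(1)$, the restriction of $\bar Z'$ to the complement of $J'$ lies below a point $\omega'\sim\mu_{1/2}$ independent of $(J,Z_J,J',Z'_{J'})$. When $J\cap J'=\emptyset$, this places $z$ below the point that equals $Z$ on $J$, $\bar Z'$ on $J'$ and $\omega'$ elsewhere. Exchanging the two copies shows that this point has the same law as its complement. So $\PP(z\in\A^\uparrow)\le1/2+o(1)$, a contradiction.
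\end{proof}

Now apply Lemma~\ref{split} with $F=\A$, $W=\KN$, $d=n$ and $s=\alpha\log n$. We get $F'\subset\A$ with $\beta(F')\le n^{-1+200\alpha\delta}$ and $\mu(F')\ge n^{-200\alpha\delta}\mu(\A)\beta(F')$. The proposition follows from~\eqref{sdpi} and Lemma~\ref{stability}.
\end{proof}

\section{Patterns with few translates}\label{sec:patterns}

The function $\psi$ is decreasing, with $e^{-\lambda/2}\le\psi(\lambda)\le1$. Since $\lambda_L\le1$ and $V_\ell=(\gcd(n,\ell)/n)^\gamma\lambda_\ell^\gamma\psi(\lambda_\ell)$, treating $\ell\le L$ and $\ell>L$ separately gives
\begin{equation}\label{Vbounds}
\Omega(n^{-\gamma})\le V\le c_k(L/n)^\gamma.
\end{equation}
Define $L_*$ by $(k-1)^{-L_*}=V$, so that $L-O(\log L)\le L_*\le L+O(1)$.

For a pattern $\kappa$, let $G_\kappa$ be its stabiliser and $M(\kappa)$ the size of its orbit, and put $d(\kappa)=n/M(\kappa)$ and $\lambda(\kappa)=M(\kappa)q^{|\kappa|}$. Every orbit of $G_\kappa$ on $[n]$ has size at least $d(\kappa)$. By double counting, $n$ divides $M(\kappa)|\kappa|$. Together with $V_{|\kappa|}\le V$, this gives, for $\kappa\neq\emptyset$,
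\begin{equation}\label{arith}
d(\kappa)\le\gcd(n,|\kappa|)\qquad\text{and}\qquad\lambda(\kappa)\ge\lambda_{|\kappa|}\ge L_*-|\kappa|.
\end{equation}

The \emph{distance} between two patterns is the size of their symmetric difference, and they \emph{overlap} if their supports meet. Let $d_j(\rho)$ be the largest of $1$ and the numbers $d(\kappa)$ with $|\kappa\sd\rho|\le j$, and let $\Gamma_j(\rho)=\{g\in G:|g\rho\sd\rho|\le j\}$. For any $\sigma$, the set of $g$ with $|g\sigma\sd\rho|\le j$ lies in a right translate of $\Gamma_{2j}(\rho)$. The following lemma, of Kneser type, says that a large approximate stabiliser comes from an exact one.

\begin{lemma}\label{kneser}
If $j\ge1$ and $\Gamma_j(\rho)$ has density greater than $12j/n$ in $G$, then it fixes a pattern within distance $j$ of $\rho$. In particular, its density is always at most $\max\{12j,d_j(\rho)\}/n$. Moreover, distinct patterns $\kappa,\kappa'$ are at distance at least $\min\{d(\kappa),d(\kappa')\}/24$.
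\end{lemma}

\begin{proof}
Let $H$ be the group generated by $\Gamma=\Gamma_j(\rho)$. Let $\kappa$ be the union of those $H$-orbits on $[n]\times[k]$ of which $\rho$ contains more than half; this is a pattern. Suppose that $\sigma=\rho\sd\kappa$ has $|\sigma|>j$, and let $m\ge|\sigma|/(2j)$ be the largest integer with $mj<|\sigma|$. Every $h\in\Gamma^m$ has $|h\sigma\sd\sigma|=|h\rho\sd\rho|<|\sigma|$, and so $|h\sigma\cap\sigma|>|\sigma|/2$. The mean of $|h\sigma\cap\sigma|$ over $G$ is at most $|\sigma|^2/n$, so $\Gamma^m$ has density at most $2|\sigma|/n$. Its mean over $H$ is at most $|\sigma|/2$, so $\Gamma^m\ne H$. Taking every third point on a geodesic of length $m$ in the Cayley graph, we find that $|\Gamma^m|\ge m|\Gamma|/3$. So $\Gamma$ has density at most $12j/n$, a contradiction.

For the last assertion, let $j=2|\kappa\sd\kappa'|$, and suppose that $d(\kappa),d(\kappa')>12j$. Then $\Gamma_j(\kappa)\supset G_\kappa\cup G_{\kappa'}$ fixes a pattern $\kappa''$ within distance $j$ of $\kappa$. The set $\kappa\sd\kappa''$ is $G_\kappa$-invariant and smaller than $d(\kappa)$, so it is empty. Likewise $\kappa'=\kappa''$, a contradiction.
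\end{proof}

We can now show that distant patterns interact only weakly on average.

\begin{lemma}\label{pairs}
Let $r\le L$ be sufficiently large. For the patterns $\rho$ with $\bigl||\rho|-L_*\bigr|\le r/20$, there are sets $E_\rho^\circ\subset E_\rho$, depending on $O(L)$ coordinates, with $E^\circ_{g\rho}=gE^\circ_\rho$ and $\mu(E_\rho\setminus E_\rho^\circ)\le q^{r/10}\mu(E_\rho)$, such that the following holds. Suppose that $W$ is the intersection of $E_\rho$ with a set depending on at most $q^{-r/20}d_{r/20}(\rho)$ coordinates, and that $W'$ is related to $\sigma$ in the same way. If $\Gamma$ is the set of $g$ for which $\rho$ and $g\sigma$ overlap and are at distance at least $r$, then
\[
\E_g\bigl[1_\Gamma(g)\,\mu(W\cap E_\rho^\circ\cap g(W'\cap E_\sigma^\circ))\bigr]\le\frac{10}{r}\mu(W)\mu(W')+q^{r/10}\mu(E_\rho)\mu(E_\sigma).
\]
\end{lemma}

\begin{proof}
Let $j$ range over $r,2r,4r,\dots$. For $j<L/10$, let $\kappa_j(\rho)$ be the pattern $\kappa$ within distance $6j$ of $\rho$ with $d(\kappa)>j^2$, if there is one. It is nonempty, and unique by Lemma~\ref{kneser}. Obtain $E_\rho^\circ$ by removing from $E_\rho$ each $E_{\kappa_j(\rho)}$ with $|\kappa_j(\rho)\setminus\rho|\ge j/8$. The proportion removed is at most $\sum_jq^{j/8}\le q^{r/10}$.

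Fix $j$, and let $\Gamma'$ be the set of $g\in\Gamma$ with $j\le|\rho\sd g\sigma|<2j$. For such $g$ we have $\mu(E_\rho\cap E_{g\sigma})=O(nq^{j/2-r/20})\mu(E_\rho)\mu(E_\sigma)$. Call a subset of $\Gamma'$ \emph{negligible} if its density in $G$ is at most $q^{-j/5}/n$. A negligible set contributes $O(q^{j/4})\mu(E_\rho)\mu(E_\sigma)$, so it suffices to show that, apart from two negligible sets, $\Gamma'$ contributes at most $(5/j)\mu(W)\mu(W')$. We use repeatedly that $\PP(S\cap gS'\ne\emptyset)\le|S||S'|/n$ for $S,S'\subset[n]$.

If $j\ge L/10$, this estimate shows that $\Gamma'$ itself is negligible. So we may assume that $j<L/10$ and that $\Gamma'$ has density greater than $j^2/n$. By Lemma~\ref{kneser}, $\kappa=\kappa_j(\rho)$ exists and $\Gamma'$ lies in a coset of $G_\kappa$. Also $\kappa=g\kappa_j(\sigma)$ for all $g\in\Gamma'$. Outside a negligible set, $\rho\sd\kappa$ and $g\sigma\sd\kappa=g(\sigma\sd\kappa_j(\sigma))$ have disjoint supports, so that $E_\rho\cap E_{g\sigma}\subset E_\kappa$. Then $E^\circ_\rho\cap E^\circ_{g\sigma}$ is empty unless $|\kappa\setminus\rho|,|\kappa\setminus g\sigma|<j/8$, in which case
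\[
j\le|\rho\sd\kappa|+|g\sigma\sd\kappa|\le|\rho|+|\sigma|-2|\kappa|+j/2.
\]
This gives $|\kappa|\le L_*-j/5$, so $\lambda(\kappa)\ge j/5$ by~\eqref{arith}. It also shows that $\kappa$ is not within distance $r/20$ of $\rho$ or $g\sigma$, so $d_{r/20}(\rho),d_{r/20}(\sigma)\le j^2$ by uniqueness. Thus, given $E_\kappa$, each of $W$ and $gW'$ depends on at most $q^{-r/20}j^2+6j$ coordinates, and they are conditionally independent outside a second negligible set. The remaining $g$ contribute at most
\[
\frac{1}{M(\kappa)}\cdot\frac{\mu(W)\mu(W')}{\mu(E_\kappa)}=\frac{\mu(W)\mu(W')}{\lambda(\kappa)}\le\frac5j\mu(W)\mu(W').\qedhere
\]
\end{proof}

\section{A tournament inequality}\label{sec:tournament}

If $\rho$ and $\sigma$ do not overlap, then members of $\A\cap C_\rho\cap E_\sigma$ and $\A\cap C_\sigma\cap E_\rho$ must agree outside the two supports. One of the two patterns has to pay for this, and the next proposition adds up the payments.

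We quote two results. The first is the theorem of~\cite{DFR}, as stated in~\cite[Theorem~2.1]{FR}: if $0<\eps\le1/2$ and $f_1,f_2\colon[k]^m\to[0,1]$ satisfy $\langle f_1,Tf_2\rangle=0$, then there are sets $U_1,U_2\subset[k]^m$, depending on a common set of at most $\eps^{-O(1)}$ coordinates, with $\E[f_i(1-1_{U_i})]\le\eps$ for $i=1,2$ and $\langle1_{U_1},T1_{U_2}\rangle\le\eps$. The second is the Chen--Stein bound~\cite[Theorem~1]{AGG}: if each of finitely many events $\cE_b$ is independent of the collection of all $\cE_c$ with $c\not\sim b$, where $b\sim b$, then
\begin{equation}\label{chen}
\Bigl|\PP(\text{no $\cE_b$ occurs})-e^{-\sum_b\PP(\cE_b)}\Bigr|\le\sum_{b\sim c}\PP(\cE_b)\PP(\cE_c)+\sum_{b\sim c,\,b\ne c}\PP(\cE_b\cap\cE_c).
\end{equation}
In this section, $c_0>0$ is a small constant and $Q\le n^{c_0}$ is sufficiently large.

\begin{proposition}\label{tournament}
Let $w$ be a $G$-invariant measure of mass at most $Qn$ on the patterns $\rho$ with $|\rho|\le2L$ and $\mu(E_\rho)\le Q/n$, and let $\theta_\rho\in[Q^{-3},1]$ be $G$-invariant thresholds. There are sets $J_\rho\subset[n]\setminus\supp\rho$ of size $Q^{O(1)}$, with $J_{g\rho}=gJ_\rho$, for which the following holds. Put
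\[
F_\rho=\{x:\mu(\A\mid C_\rho,x_{J_\rho})\ge\theta_\rho\},\qquad N_\rho=\{y\in E_\rho:T1_{F_\rho}(y)\ge Q^{-3}\}.
\]
Let $\cT$ be a random multiset of patterns, each member $a$ carrying a set $W_a\subset N_a$ that depends on at most $n^{1/50}$ coordinates. Suppose that this structure has a $G$-invariant law, that it is a union of independent parts with at most $n^{1/50}$ members each, and that each $\rho$ has expected multiplicity at most $w(\rho)$. Then
\[
\E\sum_{a\in\cT}\mu(W_a)\log\frac1{\theta_a}\ge\frac12(\Lambda-\Delta)_+^2-\frac1Q,
\]
where $\Lambda=\E\sum_a\mu(W_a)$, and $\Delta=\E\sum\mu(W_a\cap W_b)$, summed over ordered pairs of distinct overlapping members.
\end{proposition}

\begin{proof}
Let $\eps=Q^{-20}$. For non-overlapping $\rho$ and $\sigma$, apply the junta theorem to the densities of $\A$ in $C_\rho\cap E_\sigma$ and in $C_\sigma\cap E_\rho$, as functions of the coordinates outside the two supports. We get a set $J_{\rho\sigma}=J_{\sigma\rho}$ of at most $j=Q^{O(1)}$ of these coordinates, and sets $U_{\rho\sigma},U_{\sigma\rho}$ depending only on it, such that (in either order)
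\[
\mu(\A\setminus U_{\rho\sigma}\mid C_\rho\cap E_\sigma)\le\eps,\qquad\langle1_{U_{\rho\sigma}},T1_{U_{\sigma\rho}}\rangle\le\eps.
\]
To preserve symmetry, choose these sets uniformly among all valid choices, independently for different pairs. Put $J_{\rho\sigma}=\emptyset$ for overlapping pairs, and let
\[
J_\rho=\Bigl\{i:\sum_\sigma w(\sigma)\PP(i\in J_{\rho\sigma})\ge\eps n/j\Bigr\},
\]
which has size at most $Qj^2/\eps$.

For $a\in\cT$, let $S_a$ consist of $\supp a$, $J_a$ and the coordinates on which $W_a$ depends. By symmetry and Chernoff's inequality, with probability $1-\exp(-n^{\Omega(1)})$ we have $|\cT|\le2Qn$, each coordinate lies in at most $n^{1/20}$ of the $S_a$, and
\begin{equation}\label{unpopular}
\sum_{b\in\cT}\PP(i\in J_{\rho b})\le2\eps n/j\qquad\text{for all $\rho$ and all $i\notin J_\rho$};
\end{equation}
here we use that there are only $e^{O(\log^2n)}$ patterns $\rho$ to consider. The other outcomes contribute $\exp(-n^{\Omega(1)})$ to $\Lambda$, by Cauchy--Schwarz. Fix a typical $\cT$. Remove from each $W_a$ the sets $W_b$ of all other members overlapping $a$, and add the corresponding $S_b$ to $S_a$. Now $|S_a|\le n^{1/3}$, each coordinate lies in at most $n^{1/3}$ of the $S_a$, and $\mu(W_a\cap W_b)\le(Q/n)^2$ for all $a\ne b$. Writing $\nu_a$ for the new value of $\mu(W_a)$, it is enough by Jensen's inequality to show that
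\begin{equation}\label{goal}
\sum_a\nu_a\log(1/\theta_a)\ge\frac12\Bigl(\sum_a\nu_a\Bigr)^2-O(Q^{-2}).
\end{equation}
Below, $(a,b)$ ranges over the pairs with $S_a\cap S_b=\emptyset$. The other pairs contribute $O(Q^3n^{-1/3})$ to the square.

Fix $a$, let $x$ be uniform in $C_a$, and condition on $x_{J_a}$. The event $\cE_b=W_b\setminus U_{ab}$ depends only on $S_b\cup(J_{ab}\setminus J_a)$. By~\eqref{unpopular}, the expected number of pairs $b,c$ for which these sets meet is $O(Qn(n^{2/3}+jn^{1/3}+\eps n))=O(\eps Qn^2)$. Also $\mu(\A\cap\cE_b\mid C_a)\le\eps Q/n$. So, with $\Lambda_a=\sum_b\PP(\cE_b\mid x_{J_a})\le2Q^2$, the bound~\eqref{chen} gives
\[
\mu(\A\mid C_a,x_{J_a})\le e^{-\Lambda_a}+e_a,
\]
where $e_a\ge0$ has mean $O(\eps Q^3)$ over $x_{J_a}$ and the random choices. On $F_a$, this implies that $\Lambda_a\le\log(1/\theta_a)+4Q^5e_a$.

Define a measure $\pi_a$ of mass $\nu_a$ on pairs $(x_a,y_a)\in[k]^{J_a}\times[k]^{J_a}$ as follows: project the restriction of $\mu$ to $W_a$ to obtain $y_a$, and let $x_a$ be uniform among the points of $F_a$ that differ from $y_a$ everywhere. Its density with respect to a uniformly random everywhere-differing pair is at most $Q^4/n$. So, on average over the random choices,
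\begin{equation}\label{upper}
\sum_a\int\Lambda_a(x_a)\,d\pi_a\le\sum_a\nu_a\log(1/\theta_a)+O(\eps Q^{13}).
\end{equation}

To bound the left side from below, let $u_{ab}$ be the density of $U_{ab}$ given the coordinates in $J_a\cup J_b$. Let $\omega_b\le Q/n$ be the average of $1_{W_b}$ over the coordinates in $\supp b$, and let $\zeta_{ab}$ be the $L^2$-distance between the conditional expectations of $\omega_b$ on $J_b\cup J_{ab}$ and on $J_b$. Since $\omega_b$ does not depend on $J_a$,
\[
\PP(\cE_b\mid x_a)\ge\int(1-u_{ab}(x_a,y_b))\,d\pi_b-\zeta_{ab}.
\]
A term in the Efron--Stein decomposition of $\omega_b$ contributes to $\zeta_{ab}^2$ only if it involves some $i\notin J_b$, and all such $i$ lie in $J_{ab}$. Thus~\eqref{unpopular} gives $\sum_a\E\zeta_{ab}^2\le2\eps Q^2/n$, and hence $\sum_{a,b}\nu_a\E\zeta_{ab}=O(\sqrt\eps Q^4)$.

Finally, the nontrivial eigenvalues of $T$ have modulus at most $1/2$. So if $U,U'$ have measures $u,u'$ with $u+u'\ge1$, then
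\[
\langle1_U,T1_{U'}\rangle\ge uu'-\tfrac12\sqrt{uu'(1-u)(1-u')}\ge\tfrac12uu'\ge\tfrac12(u+u'-1).
\]
Apply this to the slices of $U_{ab}$ at $(x_a,y_b)$ and of $U_{ba}$ at $(y_a,x_b)$. These two points differ everywhere, so we get
\[
\iint\bigl(2-u_{ab}(x_a,y_b)-u_{ba}(y_a,x_b)\bigr)\,d\pi_a\,d\pi_b\ge\nu_a\nu_b-2\eps(Q^4/n)^2.
\]
Summing over unordered pairs and comparing with~\eqref{upper} proves~\eqref{goal}.
\end{proof}

The iteration uses the following cruder consequence. Let $C_0$ be a large constant, and put $r(Q)=\lceil C_0\log Q\rceil$; we take $c_0$ small enough that $r(Q)\le L$. A \emph{$Q$-clump} is a set $\cC$ of patterns of size $L$, of diameter at most $Q$, such that $|\cC|\le Qd_{r(Q)/20}(\rho)$ for all $\rho\in\cC$.

\begin{lemma}\label{clumps}
Suppose that $V\le Qn^{-\gamma}$. Consider a collection of $Q$-clumps at mutual distances greater than $2r(Q)$, with at most $Qn$ patterns in all. There are sets $W_\cC\subset\bigcup_{\rho\in\cC}E_\rho$ with $\sum_\cC\mu(W_\cC)\le1000\log Q$ such that
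\[
\esc(F,W_\cC)\le\frac{2mk^{-L}}{Q^3\mu(F)}
\]
whenever $F\subset\A$ is covered by the subcubes of $m$ members of $\cC$.
\end{lemma}

\begin{proof}
Let $w$ be the average over $G$ of the counting measure on the given patterns. Take $\theta_\rho=Q^{-3}$ in Proposition~\ref{tournament}, and let $W_\cC=\bigcup_{\rho\in\cC}N_\rho$. For $X$ uniform in $C_\rho$, each of the events $\{X\in\A\setminus F_\rho\}$ and $\{X\in F_\rho,\,Y\notin N_\rho\}$ has probability at most $Q^{-3}$. This gives the bound on $\esc$.

Put $r=r(Q)$ and $\Lambda_0=100\log Q$, and suppose that $p=\Lambda_0/\sum_\cC\mu(W_\cC)$ is less than $1/10$. Order each clump, and let $W_\rho$ be $N_\rho$ with the earlier sets $N_\sigma$ of its clump removed. Inside $E_\rho$, this set depends on at most $|\cC|Q^{O(1)}$ coordinates. As $|L-L_*|=O(\log Q)$, Lemma~\ref{pairs} applies to these sets if $C_0$ is large. Form $\cT$ by keeping each clump with probability $p$ and moving it by a uniformly random $g$, all independently, attaching $g(W_\rho\cap E_\rho^\circ)$ to $g\rho$. Since $|\cC|\le2QL$ by~\eqref{arith}, Proposition~\ref{tournament} applies, and $\Lambda_0-1\le\Lambda\le\Lambda_0$.

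Pairs from the same clump contribute nothing to $\Delta$. By Lemma~\ref{pairs}, the other pairs at distance at least $r$ contribute at most $10\Lambda_0^2/r+q^{r/10}Q^2\le\Lambda_0/5$. For a fixed pattern $a$, at most one clump is within distance $r$ of $g^{-1}a$. So the expected number of moved clumps within distance $r$ of $a$ is at most $p$. As the sets attached to a clump are disjoint, the close pairs contribute at most $p\Lambda_0$. Proposition~\ref{tournament} now gives $3\Lambda_0\log Q\ge\Lambda_0^2/8-1$, which is false.
\end{proof}

\section{Approximation by tribes}\label{sec:tribes}

Let $\tau=\exp(-\sqrt{\log n})$. For a pattern $\kappa$ with $d=d(\kappa)$, we regard $C_\kappa$ as a cube on the coordinates outside $\supp\kappa$. Call a $G_\kappa$-invariant set $B\subset C_\kappa$ \emph{mixing} if, for every $G_\kappa$-invariant $B'\subset B$ with $\mu(B')\ge\mu(B)/\log d$, we have $T1_{B'}\ge\tau$ on all but a proportion $(\log d)^{-3}$ of this cube. Note that a disjoint union of mixing sets is mixing. Given constants $\eta$, $C_1$ and $R_0$, a \emph{tribe} of $\A$ is a pair $(\kappa,B)$, with $B\subset\A\cap C_\kappa$ mixing, such that
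\[
L/2\le|\kappa|\le2L,\qquad d\ge R_0^\eta,\qquad\bigl||\kappa|-L_*\bigr|\le C_1\log d,\qquad\mu(B\mid C_\kappa)\ge d^{-C_1}.
\]

\begin{proposition}\label{structure}
There are $\eta>0$ and $C_1\ge1$ such that, for every sufficiently large constant $R_0$ and all large $n$, if $\A$ has no tribe then $\mu(\A)\le V/\log^2R_0+R_0n^{-\gamma}$.
\end{proposition}

\begin{proof}
Consider the following statement.
\begin{quote}
$\mathsf P(R)$: every $G$-invariant $\A'\subset\A$ with $\mu(\A')\ge V/\log^2R$ satisfies $\mu(\A')\le Rn^{-\gamma}$, and has $\mu(\A'\mid C_\rho)\ge1/R$ for some $\rho$ of size $L$.
\end{quote}
We need $\mathsf P(R_0)$. For any constant $c_1>0$, Proposition~\ref{first} gives $\mathsf P(R)$ for $n^{c_1}\le R\le n^{2c_1}$. So it suffices to deduce $\mathsf P(R)$ from $\mathsf P(R^2)$ when $R_0\le R\le n^{c_1}$. The constants are chosen in the order $\eta,C_1,\delta,c_1,R_0$. Put
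\[
Q=R^{20},\qquad r=r(Q),\qquad r'=2r\lceil20/\eta\rceil,\qquad Q'=Qk^{4r'}.
\]
Then $Q'=R^{O(1)}$, and $r$, $r'$ and $r(Q')$ are $O(\log R)$, so they are much smaller than $R^\eta$.

Let $\A'$ be as in $\mathsf P(R)$, and write $a=\mu(\A')$. By $\mathsf P(R^2)$, we have $a\le R^2n^{-\gamma}$ and so $V\le R^3n^{-\gamma}$. We shall find a nonempty $F\subset\A'$ with
\begin{equation}\label{target}
\beta(F)\le R^{4\eta}/n\qquad\text{and}\qquad\mu(F)\ge R^{-4\eta}a\,\beta(F).
\end{equation}
This proves $\mathsf P(R)$ if $\eta$ is small: \eqref{sdpi} gives $a\le R^{4\alpha\eta}n^{-\gamma}$, and Lemma~\ref{stability} applies with $K=5\eta\log R$.

Call a pattern $\rho$ \emph{free} if $d_{4r'}(\rho)\le R^\eta$. Otherwise, there is a pattern $\kappa$ within distance $4r'$ of $\rho$ with $d(\kappa)>R^\eta$. We call it the \emph{core} of $\rho$, and call the elements of $\supp(\kappa\setminus\rho)$ the \emph{holes} of $\rho$. By Lemma~\ref{kneser}, distinct patterns with $d(\cdot)>R^\eta$ are at distance at least $R^\eta/24$. So the core is unique, and $d_{16r'}(\rho)=d(\kappa)$.

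\begin{claim}\label{cover}
There are at most $R^6n$ patterns $\rho$ of size $L$, with disjoint pieces $B_\rho\subset\A'\cap C_\rho$ of measure at least $R^{-3}k^{-L}$ covering half of $\A'$, such that:
\begin{enumerate}
\item[(i)] for $j\in\{2r',8r'\}$, any nonempty set of these patterns of diameter at most $j$ has size at most $R^{10}d_{2j}(\rho)$ for one of its members $\rho$;
\item[(ii)] each coordinate is a hole of at most $R^{10}$ of these patterns.
\end{enumerate}
\end{claim}

\begin{proof}
We choose the patterns one at a time; their number is always at most $R^3k^La\le R^6n$. Suppose that the uncovered part $\A''$ of $\A'$ has measure at least $a/2$. The invariant set $\{x:\PP(gx\in\A'')\ge1/4\}$ has measure at least $a/4$, so $\mathsf P(R^2)$ gives a pattern $\rho$ with $\E_g\mu(\A''\mid C_{g\rho})\ge R^{-2}/4$. Thus $\mu(\A''\mid C_{g\rho})\ge R^{-3}$ with probability at least $R^{-3}$.

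By Lemma~\ref{kneser}, the expected number of earlier patterns within distance $j$ of $g\rho$ is at most $24jR^6d_{2j}(\rho)$. The expected number sharing a hole with $g\rho$ is at most $(4r')^2R^6$. By Markov's inequality, there is a $g$ with $\mu(\A''\mid C_{g\rho})\ge R^{-3}$ for which each of these three counts is at most $4R^3$ times its bound. Choose $g\rho$, with piece $\A''\cap C_{g\rho}$. Properties (i) and (ii) follow by considering the last pattern chosen in the set concerned.
\end{proof}

\begin{claim}\label{finish}
Suppose that $F$ is covered by $R^{11}$ subcubes of codimension $L$, that $\mu(F)\ge R^{-4}k^{-L}$, and that $\esc(F,W)\le1/R$. Then $\beta(F)\le3\mu(W)$.
\end{claim}

\begin{proof}
The vector $Y$ has density at most $R^{15}q^{-L}$, and lies in a set $E$ of measure at most $R^{11}q^L$. We may assume that $W\subset E$, and then $\mu(E)\le2R^{26}\mu(W)$. Conditioning on whether $Y\in W$ gives $\D(Y)\ge\log(1/\mu(W))-R^{-1}\log(2R^{26})-\log2$.
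\end{proof}

Give each chosen pattern the weight $\mu(B_\rho)$. In each of the three cases below, we use Lemma~\ref{clumps} twice: once to find a clump with a small neighbourhood relative to its weight, and once, on its translates, to bound this neighbourhood absolutely.

\medskip\noindent\emph{Case 1: the free patterns have total weight at least $a/4$.}
We group them by growing balls, as in~\cite{LR}. Take a remaining free pattern. By Claim~\ref{cover}(i), the ball of radius $r'$ about it contains at most $R^{11}$ free patterns, whose total weight is at most $R^{14}$ times its own. So for some $j\le r'-2r$, the remaining free weight within distance $j+2r$ is at most $R^\eta$ times that within distance $j$. Make the inner ball a clump, delete the outer ball, and repeat. This produces $Q$-clumps at mutual distances greater than $2r$, of total weight at least $R^{-\eta}a/4$. By Lemma~\ref{clumps} and Claim~\ref{finish}, the union $F$ of the pieces of one clump has $\mu(F)\ge R^{-2\eta}a\beta(F)$.

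The centre of this clump is free, so by Lemma~\ref{kneser} it has $\lceil nR^{-\eta}\rceil$ translates at mutual distances greater than $4r'$. Applying Lemma~\ref{clumps} and Claim~\ref{finish} to the corresponding translates of the clump gives $\beta(F)\le R^{2\eta}/n$. So~\eqref{target} holds.

\medskip
Otherwise, the patterns with a core have weight at least $a/4$. Group them by their cores. By Claim~\ref{cover}(i), the groups are $Q'$-clumps, and their mutual distances exceed $2r(Q')$. From now on we use Lemma~\ref{clumps} with $Q'$. It gives a clump $\cC$, with core $\kappa$, and a set $W\subset\bigcup_{\rho\in\cC}E_\rho$, such that the union $F_0$ of the pieces of $\cC$ satisfies
\[
\mu(F_0)\ge R^{-\eta}a\mu(W)\qquad\text{and}\qquad\esc(F_0,W)\le1/Q.
\]
Write $d=d(\kappa)$ and $\ell=|\kappa|$. Suppose that $\cC'$ is any set of at most $Q'd$ patterns of size $L$ within distance $4r'$ of $\kappa$. We can apply Lemma~\ref{clumps} to one translate of $\cC'$ near each of the $n/d$ translates of $\kappa$, and translate the smallest resulting set back. So $\cC'$ has a set $W'$ as in that lemma with
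\begin{equation}\label{second}
\mu(W')\le R^\eta d/n.
\end{equation}

\medskip\noindent\emph{Case 2: at least half of $F_0$ lies outside $C_\kappa$.}
Let $F_i$ be the set of points of $F_0$ whose first disagreement with $\kappa$ is at $i$. It is covered by the subcubes of the set $\cC_i$ of members of $\cC$ with a hole at $i$, and $|\cC_i|\le R^{10}$. Let $W_i$ be the set of $y$ that lie in $W$ once $y_i$ is replaced by $\kappa(i)$. On $F_i$ we have $Y_i=\kappa(i)$ with probability $1/(k-1)$, so $\esc(F_i,W_i)\le k\esc(F_i,W)$. Each point of $W$ agrees with $\kappa$ in at most $4r'$ places, so $\sum_i\mu(W_i)\le4kr'\mu(W)$.

Discard those $i$ with $\esc(F_i,W_i)>1/R$ or $\mu(F_i)<R^{-4}k^{-L}$. At most $4r'|\cC|$ of the $F_i$ are nonempty, so this loses at most a proportion $kR/Q+4r'/R$ of $F_0$. By Claim~\ref{finish}, some remaining $i$ has $\mu(F_i)\ge R^{-2\eta}a\beta(F_i)$.

Choose $\lceil d\rceil$ elements $h\in G_\kappa$ with distinct images $hi$, let $\cC'$ be the union of the sets $h\cC_i$, and take $W'$ as in~\eqref{second}. As before, $\sum_h\mu(W'_{hi})\le4kr'\mu(W')$ and $\esc(hF_i,W'_{hi})\le1/R$. Claim~\ref{finish}, for the best $h$, gives $\beta(F_i)=\beta(hF_i)\le R^{2\eta}/n$. So~\eqref{target} holds for $F_i$.

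\medskip\noindent\emph{Case 3: at least half of $F_0$ lies in $C_\kappa$.}
We work in the cube $C_\kappa$, marking quantities there with a tilde. For $F\subset C_\kappa$, we have $\mu(F)=k^{-\ell}\tilde\mu(F)$ and $\beta(F)=q^\ell\tilde\beta(F)$. Let $\tilde W$ be the set of points $y$ of this cube with $\mu(W\mid E_\kappa,y)\ge1/2$. Then $\tilde\mu(\tilde W)\le2q^{-\ell}\mu(W)$, and passing from $W$ to $\tilde W$ at most doubles $\esc$. Put $b=R^{-2\eta}a(k-1)^\ell$, and maximise
\[
\tilde\mu(B)-\frac b2\,\tilde\mu(U)-\frac Q{16}\langle T1_B,1-1_U\rangle
\]
over all $B\subset\A'\cap C_\kappa$ and all subsets $U$ of the cube. The value at $(F_0\cap C_\kappa,\tilde W)$ is at least $\tilde\mu(F_0\cap C_\kappa)/4\ge1/Q'$. The function is supermodular, so the union of all maximisers is a $G_\kappa$-invariant maximiser $(B,U)$. It satisfies
\[
\tilde\mu(B)\ge1/Q',\qquad\tilde\mu(B)\ge b\tilde\mu(U)/2,\qquad\esc(B,U)\le16/Q.
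\]
Also, $C_\kappa$ is covered by the subcubes of a set $\cC'$ of at most $k^{4r'}$ patterns of size $L$ within distance $4r'$ of $\kappa$. So there is a set $W'$ as in~\eqref{second} with $\esc(B,\tilde W')\le2/Q$.

Choose $C_1$ so that $\log Q'$ and $4r'+|L-L_*|$ are at most $C_1\eta\log R$. Since $(\kappa,B)$ is not a tribe, $B$ is not mixing. Let $B'$ witness this, let $X$ be uniform on $B'$, and put $s=2C_1\log d$. Then $\tilde\mu(B')\ge e^{-s}$, and $s=O(\log\log n)$ by~\eqref{arith}. The set $\{T1_{B'}<\tau\}$ has measure greater than $(\log d)^{-3}$, but contains $Y$ with probability at most $\tau e^s$. Under the law in Lemma~\ref{bias}(d), its probability is therefore $O_\delta(s/\sqrt{\log n})$. It follows that $\PP(\iota<\infty)\ge s^{-4}$ for $t=1-\delta$, so Lemma~\ref{split} applies to $B'$.

Taking the whole cube as $W$ in that lemma, and using~\eqref{sdpi}, we get $d^\gamma\le e^{200\alpha\delta s}Q'\log d$. For small $\delta$ this gives $d\le Q'^2$, so $s=O(\log R)$. We may therefore take $\delta$ small enough that $e^{200\delta s}\le R^\eta$. Moreover, $\esc(B',U\cap\tilde W')\le18(\log d)/Q\le s^{-5}$. A second application of Lemma~\ref{split} now gives $F\subset B'$ with
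\[
\beta(F)\le\frac{q^\ell R^\eta\tilde\mu(\tilde W')}{d}\le\frac{2R^{2\eta}}n\qquad\text{and}\qquad\frac{\mu(F)}{\beta(F)}\ge\frac{(k-1)^{-\ell}R^{-\eta}b}{2\log d}\ge R^{-4\eta}a.
\]
This is~\eqref{target}, and the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

It remains to do three things.
\begin{enumerate}
\item Remove the tribes from $\A$, and bound what is left by Proposition~\ref{structure}.
\item Bound the total measure of the tribes by Proposition~\ref{tournament}.
\item Construct families that match these bounds.
\end{enumerate}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{main} and~\ref{order}]
Let $R_0$ be a large constant. For each pattern $\kappa$ that occurs in a tribe of $\A$, choose a tribe $(\kappa,B_\kappa)$ with $B_\kappa$ as large as possible, in such a way that $B_{g\kappa}=gB_\kappa$. Then $\A\setminus\bigcup_\kappa B_\kappa$ has no tribe.

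For an orbit $o$ of such patterns, let $\ell_o$, $d_o$, $\lambda_o$ and $e^{-x_o}$ be the common values of $|\kappa|$, $d(\kappa)$, $\lambda(\kappa)$ and $\mu(B_\kappa\mid C_\kappa)$. Put $v_o=2\sinh(\lambda_o/2)e^{-x_o}$. By~\eqref{arith},
\[
m_o:=\sum_{\kappa\in o}\mu(B_\kappa)=(k-1)^{-\ell_o}\lambda_oe^{-x_o}=(k-1)^{-\ell_o}\psi(\lambda_o)v_o\le Vv_o,
\]
and by Proposition~\ref{structure},
\begin{equation}\label{decomp}
\mu(\A)\le V/\log^2R_0+R_0n^{-\gamma}+\sum_om_o.
\end{equation}
Let $s_i=2^i\eta\log R_0$, and place $o$ in the class $\cO_i$, where $i\ge0$ is least such that $\max\{|\ell_o-L_*|,x_o\}\le s_i$. For $o\in\cO_i$ we have $\log d_o\ge s_i/(2C_1)$, and in particular $s_i=O(\log\log n)$. The implied constants in the next three claims do not depend on $R_0$.

\begin{claim}\label{class}
Let $\cO\subset\cO_i$ and $\Sigma=\sum_{o\in\cO}\lambda_o$. Then $\Sigma\le3s_i$ and $\sum_{o\in\cO}\lambda_ox_o\ge\Sigma^2/2-O(\Sigma/s_i)$.
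\end{claim}

\begin{proof}
Write $s=s_i$; we may assume that $\Sigma\ge1/s$. Form $\cT$ by keeping each pattern of these orbits independently with probability $p=\min\{1,4s/\Sigma\}$. Apply Proposition~\ref{tournament} with $Q=1/\tau$, with $w=p$ on these patterns, and with $\theta_\kappa=(1-1/\log d_o)e^{-x_o}$. The $G_\kappa$-invariant set $B_\kappa\cap F_\kappa$ contains a proportion at least $1/\log d_o$ of $B_\kappa$. As $B_\kappa$ is mixing, it follows that $\mu(N_\kappa)\ge(1-O(s^{-3}))\mu(E_\kappa)$.

By Lemma~\ref{kneser}, our patterns are at mutual distances at least $r=s^3$. Let $W_\kappa=N_\kappa\cap E_\kappa^\circ$. Lemma~\ref{pairs}, applied to the sets $E_\kappa$, gives $\Delta=O((p\Sigma)^2/s^3)$, so that $\Lambda-\Delta\ge(1-O(s^{-2}))p\Sigma$. Hence
\[
p\sum_{o\in\cO}\lambda_ox_o\ge(p\Sigma)^2/2-O(p\Sigma/s).
\]
Since $x_o\le s$, this forces $p\Sigma\le3s$. So $p=1$, and the claim follows.
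\end{proof}

\begin{claim}\label{telescope}
For each $i$, we have $\sum_{o\in\cO_i}v_o\le1+O(1/s_i)$.
\end{claim}

\begin{proof}
Add a common amount $O(1/s_i)$ to all the $x_o$, so that Claim~\ref{class} holds with no error term; we show that now $\sum_ov_o\le1$. Number the orbits $1,2,\dots$ in decreasing order of $v_o/\lambda_o$, and index their parameters accordingly. Let $\Sigma_j$ be the sum of the first $j$ of the $\lambda_o$, and put $y_j=(\Sigma_{j-1}+\Sigma_j)/2$. Claim~\ref{class} says that all partial sums of $\lambda_j(x_j-y_j)$ are nonnegative, so $\sum_jv_j(x_j-y_j)\ge0$ by summation by parts. Hence
\[
\sum_jv_j\le\sum_jv_je^{x_j-y_j}=\sum_j\bigl(e^{-\Sigma_{j-1}}-e^{-\Sigma_j}\bigr)\le1.\qedhere
\]
\end{proof}

For $i\ge1$, call $o\in\cO_i$ \emph{short} if $\ell_o\le L_*-s_i/(4\log k)$. If $o\in\cO_i$ is not short, then $\ell_o-L_*>s_i/2$ or $x_o>s_i/2$, and in either case $m_o\le\lambda_oe^{-s_i/4}V$. So~\eqref{decomp} and the two claims give
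\begin{equation}\label{almost}
\mu(\A)\le\Bigl(1+O(1/\log R_0)+\sum_{o\text{ short}}v_o\Bigr)V+R_0n^{-\gamma}.
\end{equation}

\begin{claim}\label{short}
We have $\sum_{o\text{ short}}v_o=O(1)$.
\end{claim}

\begin{proof}
By~\eqref{arith} and Claim~\ref{class}, a short $o\in\cO_i$ has $\lambda_o=\Theta(s_i)$, and each class contains $O(1)$ short orbits. So we may ignore those with $v_o\le1/s_i$. List the others as $o_1,o_2,\dots$ in order of class. Each has $v_o\le2$, and there is a constant $j_0$ such that $\lambda_{o_{j+j_0}}\ge4\lambda_{o_j}$ for all $j$. It therefore suffices to show that $v_{o'}\le e^{-\lambda_o/4}$ when $o=o_j$ and $o'=o_{j+j_0}$.

Let $\cT=o\cup o'$, with $w=1$ there, and define $Q$, $\theta_\kappa$ and $W_\kappa$ for each orbit as in Claim~\ref{class}. Remove from each $W_\kappa$ the sets of the overlapping patterns in its own orbit. By the estimates in that proof, the total measures for the two orbits are still at least $\lambda_o-1$ and $\lambda_{o'}-1$. Then remove from each set of $o'$ the sets of the overlapping patterns of $o$. To bound the loss, let $z_\kappa(y)$, for $\kappa\in o$, count the $\kappa'\in o'$ overlapping $\kappa$ with $y\in W_{\kappa'}$. There are $O(L^2)$ candidates for $\kappa'$, so the loss is at most
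\[
\sum_{\kappa\in o}\E[1_{W_\kappa}z_\kappa]\le\lambda_o+\sum_{\kappa\in o}\E\binom{z_\kappa}2\le\lambda_o+n^{-1+o(1)}.
\]
The final totals $\nu,\nu'$ thus satisfy $\lambda_o-1\le\nu\le\nu'$ and $\lambda_{o'}\le\nu+\nu'+3$, and now $\Delta=0$. Proposition~\ref{tournament} gives
\[
\nu(x_o+1)+\nu'(x_{o'}+1)\ge(\nu+\nu')^2/2-1.
\]
Substituting $x_o\le\lambda_o/2+\log(1/v_o)$, and likewise for $o'$, we obtain $\log(1/v_{o'})\ge\lambda_o/2-O(\log\lambda_o)\ge\lambda_o/4$.
\end{proof}

Fixing $R_0$, we deduce from~\eqref{almost}, Claim~\ref{short} and~\eqref{Vbounds} that $\mu(\A)=O(V)$, as Theorem~\ref{order} asserts.

For Theorem~\ref{main}, let $\eps>0$ be small. If $V\le\eps(L/n)^\gamma$, then the bound just proved suffices. Otherwise $q^{L_*}\ge\eps^{1/\gamma}L/n$, and a short orbit in $\cO_i$ would have
\[
\lambda_o\ge\frac{n}{2L}q^{\ell_o}\ge\tfrac12\eps^{1/\gamma}q^{-s_i/(4\log k)}>3s_i
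\]
once $R_0$ is large in terms of $\eps$. This contradicts Claim~\ref{class}. So there are no short orbits, and~\eqref{almost} and~\eqref{Vbounds} give $\mu(\A)\le(1+\eps+o(1))c_k(L/n)^\gamma$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{main} and~\ref{order}]
Identify $[n]$ with an abelian group $G$, and each subset of $G$ with the pattern that is identically $1$ on it. Suppose that we have $t\le L^2$ orbits of $\ell$-sets, each orbit of size $m$, where $\ell\sim L$ and any two of the sets share at most $\ell/2$ points. Suppose also that $G$ is cyclic or of odd order, and that $\lambda=mq^\ell$ satisfies $t\lambda=O(\log L)$.

Each orbit is a quotient of $G$ with at most one involution. So it carries an invariant relation $\to$, with out-degrees at most $m/2$, that joins every two members in at least one direction. Put also $\rho\to\sigma$ whenever $\sigma$ lies in an earlier orbit than $\rho$, and let
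\[
\A=\bigcup_\rho\Bigl(C_\rho\setminus\bigcup_{\sigma:\,\rho\to\sigma}E_\sigma\Bigr).
\]
This family is symmetric and set-intersecting: if $x$ and $y$ arise from $\rho$ and $\sigma$, with $\rho=\sigma$ or $\rho\to\sigma$, then they have a common $1$ in $\sigma$.

By Harris's inequality, the term of a set $\rho$ in the $j$th orbit has density at least $(1-q^\ell)^{(j-1/2)m}=(1-o(1))e^{-(j-1/2)\lambda}\ge L^{-O(1)}$ in $C_\rho$. Overlaps between terms are negligible, as $\sum_{\sigma\ne\rho}\mu(C_\sigma\mid C_\rho)\le t\ell^2k^{-\ell/2}+tnk^{-\ell}=n^{-\Omega(1)}$. Summing the geometric series, we get
\begin{equation}\label{lower}
\mu(\A)\ge(1-o(1))(1-e^{-t\lambda})(k-1)^{-\ell}\psi(\lambda).
\end{equation}

For Theorem~\ref{main}, let $\ell$ be a large prime, and let $m$ be an odd multiple of $\ell$ such that $\lambda$ tends to the maximiser in the definition of $c_k$. Take $G=\Z_\ell^2\times\Z_{m/\ell}$, so that $n=\ell m$, and use the cosets of $t=\lceil\log\ell\rceil$ different subgroups of order $\ell$. Since $(k-1)^{-\ell}=(\lambda\ell/n)^\gamma$, the right side of~\eqref{lower} is $(c_k-o(1))(L/n)^\gamma$.

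For Theorem~\ref{order}, note first that any $\ell$ with $V_\ell=V$ satisfies
\begin{equation}\label{window}
L-O(\log L)\le\ell\le L+O(1)\qquad\text{and}\qquad\Omega(1/L)\le\lambda_\ell\le O(\log L).
\end{equation}
Indeed, $V=\Omega(n^{-\gamma})$ forces $\ell\le L+O(1)$ and $\lambda_\ell^\gamma\psi(\lambda_\ell)=\Omega(L^{-\gamma})$, and the rest follows. Suppose that $\ell$ does not divide $n$, and put $d=\gcd(n,\ell)\le\ell/2$, $m=n/d$ and $t=\lceil1/\lambda\rceil$. Greedily choose $t\ell/d=O(L^2)$ elements of $\Z_m$ with all nonzero differences distinct, and split them into $t$ parts of size $\ell/d$. The preimages of these parts in $G=\Z_n$ generate suitable orbits, and~\eqref{lower} gives $f_k(n)=\Omega(V)$. The same construction with $\ell=L$ and $d=1$ gives $f_k(n)=\Omega(n^{-\gamma})$ for every $n$.

Finally, as $n$ ranges over $[N,2N]$, the values of $\ell$ allowed by~\eqref{window} form a set of $O(\log\log N)$ integers of order $\log N$. So only $o(N)$ of these $n$ are divisible by such an $\ell$. If $n$ is a large prime, then every such $\ell$ is coprime to $n$, and $V\le c_kn^{-\gamma}$.
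\end{proof}

\section{Conclusion}\label{sec:conc}

Theorem~\ref{main} gives the best possible bound in terms of the size of $n$, but we have not found the asymptotics of $f_k(n)$ for every $n$. Theorem~\ref{order} leaves a constant factor undetermined, for primes in particular. It also leaves a gap of up to $(\log n)^\gamma$ on the density-zero set of $n$ for which the best $\ell$ divides $n$. For those $n$, one would need to know how many systems of $\ell$-sets with small orbits a transitive group of degree $n$ can preserve.

The question from~\cite{EKNS} of whether the largest families are exactly set-intersecting remains open. It would also be interesting to have estimates that are uniform in $k$, and so to connect our results with the range $k\ge2\log n$ studied in~\cite{KLM}.

\end{document}
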